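\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\Op}{\mathcal O}
\newcommand{\Pw}{\mathcal P}
\newcommand{\OF}{\mathbf{OF}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Frames, free open filters and measurable cardinals}
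\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which lattices are isomorphic to the poset $\OF(X)$ of free open filters on a Hausdorff space $X$. We prove that the lattice of filters of a frame $H$ has this form whenever $H$ is scattered or is smaller than some measurable cardinal. For a non-scattered frame with a countable base the measurable cardinal is necessary. This yields a classification of the countable lattices $\OF(X)$, in ZFC for lattices with compact top element and under GCH for all of them. We also show that $\OF(X)$ can be an infinite ordinal if and only if there is a measurable cardinal, and we construct in ZFC an ultrafilter on $\w$ of height greater than $\w$. These results solve all four problems of Bardyla, \v Supina and Zdomskyy on free open filters.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Our references for set theory and for frames are \cite{Kun} and \cite{PP}. Spaces are Hausdorff unless we say otherwise, and filters on sets are proper. The symbols $\Op(Y)$ and $\RO(Y)$ stand for the topology and the regular open algebra of a space $Y$, and $\St(C)$ stands for the Stone space of a Boolean algebra $C$. A filter $\F$ on a space is
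\begin{itemize}
\item {\em open} ({\em regular open}) if it has a base of open (regular open) sets;
\item {\em free} if every point has a neighborhood which misses a member of $\F$.
\end{itemize}
The free open filters on $X$, ordered by inclusion, form the poset $\OF(X)$. We call a nonempty lattice {\em representable} if it is isomorphic to $\OF(X)$ for some space $X$.

A {\em frame} is a complete Heyting algebra. We write $a\to b$ for its implication and $\neg a$ for $a\to0$. A {\em base} of a frame is a subset which generates it under joins. A frame is {\em scattered} if for every $a<1$ there is $b>a$ such that the interval $[a,b]$ is a Boolean algebra. Finite distributive lattices, successor ordinals, complete Boolean algebras and topologies of scattered spaces are scattered frames. The chain $(\w+1,\geq)$ and the topology of the real line are not. For a bounded lattice $H$ let $\Filt(H)$ be the lattice of all nonempty filters of $H$, including $H$ itself. The compact elements of $\Filt(H)$ are the principal filters, so $\Filt(H)$ determines $H$. Finally, $L+1$ is the lattice $L$ with a new top element.

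The interest in $\OF(X)$ comes from the theory of H-closed extensions. Answering a question of Pelant, Simon and Vaughan \cite{PSV}, Mooney \cite{M} found a space with exactly one free open filter. A systematic study of representable lattices was begun by Bardyla, \v Supina and Zdomskyy \cite{BSZ}. We shall use two of their results, the second of which rests on a construction of Mooney.

\begin{theorem}[{\cite[Theorem 3.8 and Proposition 4.2]{BSZ}}]\label{bsz}\
\begin{enumerate}
\item If $\OF(X)$ is a nonempty lattice, then it is complete, distributive and isomorphic to the poset of H-closed extensions of $X$.
\item For every free regular open filter $\F$ on a space $Y$ there is a space $X$ such that $\OF(X)$ is isomorphic to $\{\mathcal G\in\OF(Y):\F\subseteq\mathcal G\}$.
\end{enumerate}
\end{theorem}

It is shown in \cite{BSZ} that finite chains are representable. Measurable cardinals are used there to represent finite products of finite chains and two five-element lattices. The chain $(\w+1,\geq)$ is represented under CH, by means of an ultrafilter of height greater than $\w$, and the chains $(\w+n+1,\geq)$ are represented under CH together with a measurable cardinal. The following four questions are left open.

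\begin{question}[{\cite[Problem 3.10]{BSZ}}]\label{q1}
Which finite lattices are representable?
\end{question}

\begin{question}[{\cite[Problem 5.9]{BSZ}}]\label{q2}
Does ZFC prove that some finite lattice other than a chain is representable?
\end{question}

\begin{question}[{\cite[Problem 4.18]{BSZ}}]\label{q3}
Is some infinite ordinal representable?
\end{question}

\begin{question}[{\cite[Problem 4.12]{BSZ}}]\label{q4}
Does ZFC, or at least MA, provide an ultrafilter on $\w$ of height greater than $\w$?
\end{question}

There are related results on finite lattices in other settings. Knight, Gartside and McIntyre \cite{KGM} realized every finite distributive lattice as an interval between Hausdorff topologies, and Good, McIntyre and Watson \cite{GMW} did so for regular topologies using measurable cardinals. Measurable cardinals also appear in the modal logic of normal spaces \cite{BBLM}. For recent work on open ultrafilters see \cite{BS}.

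Besides Sikorski's extension theorem for homomorphisms into complete Boolean algebras, we need two classical facts. Given subsets $R_\xi$, $\xi<\theta$, of a set $Y$ and a partial function $p$ from $\theta$ to $2$, the {\em cell} $[p]$ is the set of those $y\in Y$ such that $y\in R_\xi\Leftrightarrow p(\xi)=1$ for all $\xi\in\dom p$.

\begin{theorem}[Engelking and Kar\l owicz \cite{EK}]\label{ek}
If $\nu,\mu$ are infinite and $\mu^\nu=\mu$, then a set of size $\mu$ has subsets $R_\xi$, $\xi<2^\mu$, such that $|[p]|=\mu$ whenever $|p|\leq\nu$.
\end{theorem}

\begin{theorem}[Gitik and Shelah \cite{GS}]\label{gs}
Let $\mathcal I$ be a proper $\sigma$-ideal on a set $I$ which contains all singletons. If $\Pw(I)/\mathcal I$ has a countable dense subset, then it has an atom. Consequently, there is a measurable cardinal.
\end{theorem}

Here is the plan of the paper. In Section~\ref{s2} we find an obstruction to representability which can be avoided only in the presence of a measurable cardinal. Section~\ref{s3} develops our main tool, balanced filters. Section~\ref{s4} contains the main result, Theorem~\ref{main}: the lattice $\Filt(H)$ is representable whenever the frame $H$ is scattered or is smaller than a measurable cardinal. It follows that, for a frame $H$ with a countable base, $\Filt(H)$ is representable if and only if $H$ is scattered or a measurable cardinal exists. Questions~\ref{q1} and~\ref{q2} are answered as special cases. In Section~\ref{s5} we classify the representable lattices with countably many compact elements. One case of this classification uses GCH at a measurable cardinal. There we also prove in ZFC that a positive answer to Question~\ref{q3} is equivalent to the existence of a measurable cardinal. Section~\ref{s6} gives a positive answer to Question~\ref{q4} in ZFC.

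\section{Germs of open sets and measurable cardinals}\label{s2}

Let $\F$ be an open filter on a space $Y$. Two open sets have the same {\em germ} along $\F$ if they agree on a member of $\F$. The germs form a bounded distributive lattice $\Op(Y)/\F$. We write $q(O)$ for the germ of $O$.

\begin{lemma}\label{germ}
Let $\F$ be a free open filter on a space $Y$ and let $H=\Op(Y)/\F$.
\begin{enumerate}
\item $H$ is a Heyting algebra, and $\neg q(O)=q(Y\setminus\overline O)$ for every open set $O$.
\item The poset $\{\mathcal G\in\OF(Y):\F\subseteq\mathcal G\}$ is isomorphic to the poset of proper filters of $H$.
\item Every interval $[a,b]$ of $H$ with $a<b$ is the lattice of germs along a free open filter on a subspace of $Y$.
\item If $H$ is countable, then $H$ is a frame.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $q(P)\wedge q(O)\leq q(O')$ if and only if $P\cap A\subseteq\Int((Y\setminus O)\cup O')$ for some open $A\in\F$. So the germ of this interior is $q(O)\to q(O')$.

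2. An open filter containing $\F$ is free. It is determined by its open members, which form the preimage under $q$ of a proper filter of $H$. Every proper filter of $H$ arises in this way.

3. Choose open sets $U\subseteq V$ with germs $a$ and $b$. The trace of $\F$ on $Y'=V\setminus U$ is a free open filter. The map $O\mapsto O\cap Y'$ is an isomorphism from the lattice of open sets between $U$ and $V$ onto $\Op(Y')$. It preserves and reflects agreement on each member of $\F$.

4. Given a nonempty set $\{q(U_n):n\in\w\}$, list its upper bounds as $\{q(V_n):n\in\w\}$ and put $O=\bigcup_n(U_n\cap V_0\cap\dots\cap V_n)$. Then $q(O)\geq q(U_n)$ for all $n$. Since $O\subseteq V_m\cup\bigcup_{n<m}U_n$, we also have $q(O)\leq q(V_m)$ for all $m$.
\end{proof}

\begin{proposition}\label{obst}
Let $\F$ be a free open filter on a space $Y$. If some interval of $\Op(Y)/\F$ is a non-scattered frame with a countable base, then there is a measurable cardinal.
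\end{proposition}

\begin{proof}
Pass to a smaller interval and apply Lemma~\ref{germ}(3). We may thus assume that $H=\Op(Y)/\F$ is a frame with a base $\{b_n:n\in\w\}$ of nonzero elements, and that no interval $[0,b]$ with $b>0$ is Boolean. Choose $x_n\leq b_n$ which has no complement in $[0,b_n]$. Then $b_n\nleq x_n\vee\neg x_n$. By Lemma~\ref{germ}(1), $x_n\vee\neg x_n=q(D_n)$ for a dense open set $D_n$. Hence $\bigwedge_nq(D_n)=0$.

Let $\{A_i:i\in I\}$ be a maximal disjoint family of nonempty open sets with germ $0$. For $J\subseteq I$ put $A_J=\bigcup_{i\in J}A_i$. The set $A_I$ is dense, because $\F$ is free. Therefore $h(J)=\neg\neg q(A_J)$ defines a homomorphism from $\Pw(I)$ to the complete Boolean algebra $B=\{\neg x:x\in H\}$. It vanishes on singletons. Since $q(A_I)=q(A_J)\vee q(A_{I\setminus J})$, we have $h(J)\wedge q(A_I)=q(A_J)$.

We claim that $h$ is a $\sigma$-homomorphism. Let $J_0\supseteq J_1\supseteq\dots$ have empty intersection, and let $c=\bigwedge_nh(J_n)$. Each $i$ belongs to finitely many $J_n$, so the set
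$$D=\bigcup_{i\in I}\Big(A_i\cap\bigcap\{D_n:i\in J_n\}\Big)$$
is open and dense. For every $n$ we have $c\wedge q(D)\leq q(A_{J_n}\cap D)\leq q(D_n)$. Thus $c\wedge q(D)=0$, and $c\leq\neg q(D)=0$, as claimed.

The elements $\neg\neg b_n$ are dense in $B$. In particular, $B$ is ccc, so its $\sigma$-subalgebra $B'=h[\Pw(I)]$ is a complete subalgebra. For each $n$ take the least element of $B'$ above $\neg\neg b_n$. These elements are dense in $B'$, and Theorem~\ref{gs} applies to the kernel of $h$.
\end{proof}

If the interval in question is countable, then $B'$ is finite and Theorem~\ref{gs} is not needed.

\section{Balanced filters}\label{s3}

Theorem~\ref{bsz}(2) requires a regular open filter. In this section we isolate a property of filters on sets which allows us to achieve regularity by attaching a dense set of isolated points.

\begin{definition}
A filter $\F$ on $Y$ {\em decides} $A\subseteq Y$ if $A\in\F$ or $Y\setminus A\in\F$. The set $A$ is {\em countably determined} by a family $\R\subseteq\Pw(Y)$ if, for some countable $\R_0\subseteq\R$, membership of a point $y$ in $A$ depends only on $\{R\in\R_0:y\in R\}$. The filter $\F$ is {\em balanced} if it has a base $\R$ such that $\F$ decides every set countably determined by $\R$.
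\end{definition}

\begin{remark}\label{add}
Let $\R,\mathcal N\subseteq\F$. Suppose that $\F$ decides all sets countably determined by $\R$ and contains all countable intersections of members of $\mathcal N$. Then $\F$ decides every set countably determined by the finite intersections of members of $\R\cup\mathcal N$. Indeed, such a set agrees, on a countable intersection of members of $\mathcal N$, with a set countably determined by $\R$.
\end{remark}

Balanced filters with a prescribed quotient can be built by Kunen's method of independent sets \cite{Kun1}. The additional ingredient is the limit step of the recursion below.

\begin{lemma}\label{rec}
Let $\F_0$ be a filter on an infinite set $Y$ and $\theta=2^{|Y|}$. Let $C$ be a complete Boolean algebra with $|C|<\theta$, let $\iota:C\to\Pw(Y)$ be a homomorphism, and let $R_\xi\subseteq Y$ for $\xi<\theta$. Assume that
\begin{equation}\label{ind}
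F\cap\iota(c)\cap[p]\neq\emptyset
\end{equation}
for all $F\in\F_0$, $c\neq0$ and countable $p$. Then there is a homomorphism $\varphi:\Pw(Y)\to C$ such that $\varphi\circ\iota$ is the identity and $\varphi^{-1}(1)$ is a balanced filter containing $\F_0$.
\end{lemma}

\begin{proof}
Call a filter {\em independent outside} $J\subseteq\theta$ if \eqref{ind} holds for all its members $F$, all $c\neq0$ and all countable $p$ with $J\cap\dom p=\emptyset$. Let $\Pw(Y)=\{A_\alpha:\alpha<\theta\}$. We construct increasing sequences of filters $\F_\alpha$ and sets $J_\alpha\subseteq\theta$ for $\alpha\leq\theta$, with $J_0=\emptyset$. Along the way we choose $c_\alpha\in C$ and $\xi_\alpha\in J_{\alpha+1}\setminus J_\alpha$, and put
$$E_\alpha=Y\setminus(A_\alpha\mathbin{\triangle}\iota(c_\alpha)),\qquad P_\alpha=R_{\xi_\alpha},\qquad N_\alpha=E_\alpha\cup(Y\setminus P_\alpha).$$
The following conditions will hold:
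\begin{itemize}
\item[(a)] $\F_\alpha$ is independent outside $J_\alpha$, and $|J_\alpha|\leq|\alpha|+|C|+\w$;
\item[(b)] $E_\beta,P_\beta\in\F_\alpha$ for $\beta<\alpha$, and $\bigcap_{\beta\in u}N_\beta\in\F_\alpha$ for countable $u\subseteq\alpha$;
\item[(c)] $\F_\alpha$ decides every set countably determined by $\{P_\beta:\beta<\alpha\}$.
\end{itemize}

{\em Successor step.} Here all partial functions are countable and have domains disjoint from $J_\alpha$. Let $c\neq0$ and $A\in\{A_\alpha,Y\setminus A_\alpha\}$. Call $(c,p,A)$ {\em good} if $F\cap A\cap\iota(c')\cap[p']\neq\emptyset$ whenever $F\in\F_\alpha$, $0\neq c'\leq c$ and $p'\supseteq p$. If $F,c',p'$ witness that $(c,\emptyset,A_\alpha)$ is not good, then $(c',p',Y\setminus A_\alpha)$ is good by (a). Hence there are good triples $(d_i,p_i,B_i)$ such that the $d_i$ form a maximal antichain of $C$. Put
$$c_\alpha=\bigvee\{d_i:B_i=A_\alpha\},\qquad J'=J_\alpha\cup\bigcup_i\dom p_i.$$
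Since $B_i\cap\iota(d_i)\subseteq E_\alpha$ for all $i$, the filter generated by $\F_\alpha$ and $E_\alpha$ is independent outside $J'$. As $|J'|<\theta$, we can pick $\xi_\alpha\notin J'$. Let $J_{\alpha+1}=J'\cup\{\xi_\alpha\}$, and let $\F_{\alpha+1}$ be generated by $\F_\alpha$, $E_\alpha$ and $P_\alpha$. Conditions (a)--(c) are preserved.

{\em Limit step.} Let $\lambda\leq\theta$ be a limit ordinal and $J_\lambda=\bigcup_{\alpha<\lambda}J_\alpha$. For $\alpha<\lambda$ let $\F^\alpha$ be generated by $\F_\alpha$ and the sets
$$Z_u=\bigcap_{\beta\in u}(Y\setminus P_\beta),\qquad u\subseteq[\alpha,\lambda)\text{ countable}.$$
The indices $\xi_\beta$, $\alpha\leq\beta<\lambda$, are distinct members of $J_\lambda\setminus J_\alpha$. So $\F^\alpha$ is a filter which is independent outside $J_\lambda$. Let $u\subseteq\lambda$ be countable. Then
$$\bigcap_{\beta\in u}N_\beta\supseteq Z_{u\setminus\alpha}\cap\bigcap_{\beta\in u\cap\alpha}N_\beta\in\F^\alpha.$$
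Moreover, a set determined by $\{P_\beta:\beta\in u\}$ agrees on $Z_{u\setminus\alpha}$ with a set determined by $\{P_\beta:\beta\in u\cap\alpha\}$, and so $\F^\alpha$ decides it. Now take an ultrafilter $\V$ on $\lambda$ containing all nonempty final segments, and put
$$\F_\lambda=\big\{A\subseteq Y:\{\alpha<\lambda:A\in\F^\alpha\}\in\V\big\}.$$
This filter contains every $\F_\alpha$, $\alpha<\lambda$, and inherits the three properties of the filters $\F^\alpha$ just verified. Thus (a)--(c) hold at $\lambda$.

The homomorphism $C\to\Pw(Y)/\F_\theta$ induced by $\iota$ is injective by (a) and surjective by (b). Its inverse gives $\varphi$ with $\varphi^{-1}(1)=\F_\theta$. If $A_\alpha\in\F_\theta$, then $c_\alpha=1$, and so $P_\alpha\cap N_\alpha\subseteq E_\alpha=A_\alpha$. Hence the sets $P_\alpha\cap N_\alpha$ form a base of $\F_\theta$. By (b), (c) and Remark~\ref{add}, $\F_\theta$ is balanced.
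\end{proof}

The next standard lemma will be used three times.

\begin{lemma}\label{retr}
Let $\Omega$ be a zero-dimensional space and let $j:D\to\Omega$ have dense range. Then there is a surjective homomorphism $r:\Pw(D)\to\RO(\Omega)$ such that $r(j^{-1}[K])=K$ for every clopen set $K$. If $\Omega$ has no isolated points, then $r$ vanishes on finite sets.
\end{lemma}

\begin{proof}
The map $K\mapsto j^{-1}[K]$ embeds the clopen algebra into $\Pw(D)$. Extend its inverse by Sikorski's theorem. If $O\in\RO(\Omega)$, then $r(j^{-1}[O])$ contains every clopen subset of $O$ and misses every clopen set disjoint from $O$, so it equals $O$. Finally, $r(\{d\})$ lies in every clopen neighborhood of $j(d)$.
\end{proof}

A regular open set is the interior of the closure of the union of any maximal disjoint family of basic sets inside it. Hence, in a ccc Tychonoff product, it depends on countably many coordinates. In the next proof we combine this with translations of a Cantor cube, an idea taken from van Douwen's embedding of P-spaces into extremally disconnected spaces (see \cite{vM}).

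\begin{proposition}\label{reg}
Let $\F$ be a balanced open filter on a space $Y$. Suppose that a family $\K$ of clopen sets separates the points of $Y$, that $\bigcap\K=\emptyset$, and that all countable intersections of members of $\K$ belong to $\F$. Then $\Filt(\Op(Y)/\F)$ is representable.
\end{proposition}

\begin{proof}
By Remark~\ref{add}, some base $\R\supseteq\K$ witnesses that $\F$ is balanced. Note that $\R$ is infinite. Let $D$ be the underlying set of the compact group $2^{\R}$, and let $r:\Pw(D)\to\RO(2^\R)$ be given by Lemma~\ref{retr} for the identity map. Fix an ultrafilter $\V$ of $\RO(2^\R)$ containing all clopen neighborhoods of $0$. For $y\in Y$ let $\chi_y\in2^\R$ be the characteristic function of $\{R\in\R:y\in R\}$. Define a homomorphism $g:\Pw(D)\to\Pw(Y)$ by
$$g(W)=\{y\in Y:r(W)+\chi_y\in\V\}.$$
It vanishes on finite sets, and it sends $W_R=\{d\in D:d(R)=1\}$ to $R$ for each $R\in\R$. Since $r(W)$ depends on countably many coordinates, $g(W)$ is countably determined by $\R$. Therefore
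$$\W=\{W\subseteq D:g(W)\in\F\}$$
is an ultrafilter. The sets $\Int g(W)$, $W\in\W$, form a base of $\F$.

Topologize the disjoint union $Y'=D\sqcup Y$ by declaring open the sets $W\cup O$, where $W\subseteq D$, $O\in\Op(Y)$ and $O\subseteq g(W)$. Then $D$ is a dense set of isolated points. The set $\widehat W=W\cup\Int g(W)$ is the largest open set with trace $W$ on $D$, so it is regular open. If $g(W)$ is clopen in $Y$, then $\widehat W$ is clopen in $Y'$. This applies to the members $D\setminus\{d\}$ and $W_K$ of $\W$, where $d\in D$ and $K\in\K$. The resulting clopen sets separate points and have empty intersection. Hence $Y'$ is Hausdorff, and $\{\widehat W:W\in\W\}$ is a base of a free regular open filter $\F'$.

Open sets $W_1\cup O_1$ and $W_2\cup O_2$ have the same germ along $\F'$ if and only if $W_1,W_2$ agree on a member of $\W$ and $O_1,O_2$ agree on a member of $\F$. If $W\notin\W$, then every open set $O\subseteq g(W)$ has germ $0$ along $\F$. On the other hand, $D\cup O$ is open for every $O\in\Op(Y)$. So $\Op(Y')/\F'$ is the lattice $\Op(Y)/\F$ with a new least element, and its proper filters form the lattice $\Filt(\Op(Y)/\F)$. Apply Lemma~\ref{germ}(2) and Theorem~\ref{bsz}(2).
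\end{proof}

\section{Lattices of filters of frames}\label{s4}

We now construct spaces with a prescribed frame of germs. Both constructions follow the scheme of the next lemma. Recall that in a {\em P-space} countable intersections of open sets are open. In what follows, finite meets include the empty meet $1$.

\begin{lemma}\label{scheme}
Let $C$ be a nontrivial Boolean algebra. Let $\delta:C\to C$ preserve finite meets and satisfy $\delta(c\wedge\delta c)=\delta c$, and put $H=\{c\in C:c\leq\delta c\}$. Let $Z$ be a zero-dimensional P-space, $z_0\in Z$ and $Y=Z\setminus\{z_0\}$. Given homomorphisms $\iota:C\to\Pw(Y)$ and $\varphi_z:\Pw(Y)\to C$, $z\in Z$, define
$$\Delta A=\{y\in Y:y\in\iota(\delta\varphi_y(A))\}\qquad\text{for }A\subseteq Y.$$
Assume that for every $z\in Z$:
\begin{itemize}
\item[(i)] $\varphi_z\circ\iota$ is the identity;
\item[(ii)] $\varphi_z(K\cap Y)=1$ for every neighborhood $K$ of $z$;
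\item[(iii)] $\varphi_z(\Delta A)=\delta\varphi_z(A)$ for every $A\subseteq Y$.
\end{itemize}
If the filter $\F=\varphi_{z_0}^{-1}(1)$ is balanced, then $\Filt(H)$ is representable.
\end{lemma}

\begin{proof}
The map $\Delta$ preserves finite intersections, so the sets $O$ with $O\subseteq\Delta O$ form a topology on $Y$. By (ii), it refines the topology inherited from $Z$. From now on $Y$ carries this new topology. For $A\subseteq Y$ put $A^\circ=A\cap\Delta A$. By (iii),
$$\varphi_z(A^\circ)=\varphi_z(A)\wedge\delta\varphi_z(A)\qquad\text{for all }z\in Z.$$
Hence $\delta\varphi_y(A^\circ)=\delta\varphi_y(A)$ for all $y\in Y$. This means that $\Delta(A^\circ)=\Delta A$, and so $A^\circ$ is open. If $A\in\F$, then $A^\circ\in\F$. Thus $\F$ is an open filter.

By (iii), $\varphi_{z_0}$ maps $\Op(Y)$ into $H$. It maps $\iota(h)^\circ$ to $h$ for every $h\in H$. Two sets have the same image under $\varphi_{z_0}$ exactly when they agree on a member of $\F$. Therefore $\Op(Y)/\F\cong H$. Now apply Proposition~\ref{reg}, taking for $\K$ the traces on $Y$ of the clopen neighborhoods of $z_0$ in $Z$.
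\end{proof}

Suppose that a frame $H$ is embedded in a complete Boolean algebra $C$ with preservation of finite meets and arbitrary joins. For $c\in C$ let $\Box c$ be the largest element of $H$ below $c$. The map $\Box$ is idempotent and preserves finite meets.

\begin{proposition}\label{scat}
If $H$ is a nontrivial scattered frame, then $\Filt(H)$ is representable.
\end{proposition}

\begin{proof}
{\em The map $\delta$.} Choose a strictly increasing sequence $(a_\rho)_{\rho\leq\tau}$ in $H$, taking joins at limit stages, such that $a_0=0$, $a_\tau=1$ and each $C_\rho=[a_\rho,a_{\rho+1}]$ is Boolean. Let $C=\prod_{\rho<\tau}C_\rho$. For $h\in H$ put $h_\rho=(h\vee a_\rho)\wedge a_{\rho+1}$. The map $h\mapsto(h_\rho)_{\rho<\tau}$ preserves finite meets and arbitrary joins. By distributivity and induction on $\rho$, the element $h\wedge a_\rho$ is determined by $(h_\sigma)_{\sigma<\rho}$. So this map is injective, and we regard $H$ as a subset of $C$. Define
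$$(\delta c)_\rho=(a_\rho\to\Box c)_\rho,$$
where the implication is computed in $H$. Then $\delta$ preserves finite meets and $\delta\Box c=\delta c$. Since $a_\rho\to\Box c=a_\rho\to\Box(a_\rho\wedge c)$,
\begin{equation}\label{tri}
(\delta c)_\rho\text{ depends only on }(c_\sigma)_{\sigma<\rho}.
\end{equation}
We claim that $c\wedge\delta c=\Box c$. The inequality $\geq$ is clear. For the converse fix $\rho$, view $c_\rho\in[a_\rho,a_{\rho+1}]$ as an element of $H$, and put $h=(a_\rho\to\Box c)\wedge c_\rho\in H$. Then $h\wedge a_\rho\leq c$, $h_\rho=(\delta c)_\rho\wedge c_\rho$ and $h\leq a_{\rho+1}$. Hence $h\leq c$, so $h\leq\Box c$, and the claim follows. Thus $C$, $\delta$ and $H$ are as in Lemma~\ref{scheme}.

{\em The set $Y$.} Put $\nu_0=|C|+\w$ and $\nu_{\rho+1}=2^{\nu_\rho}$, taking suprema at limit stages. Let $\nu=\nu_\tau$, $\mu=2^\nu$ and $\theta=2^\mu$. Let $Y$ be a disjoint union of sets $Y_{\rho,s}$ of size $\mu$, where $\rho<\tau$ and $s\in\St(C_\rho)$. Then $|Y|=\mu$. Put
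$$Y_\rho=\bigcup_sY_{\rho,s},\qquad\iota(c)=\bigcup\{Y_{\rho,s}:c_\rho\in s\}.$$
By Theorem~\ref{ek}, there are sets $X_\xi,R_\xi\subseteq Y$, $\xi<\theta$, such that each cell defined by at most $\nu$ of them meets every $Y_{\rho,s}$ in $\mu$ points. Finite changes of the sets do not affect this property, as $\nu<\mu$. So we may assume that for any distinct $y,y'$ some $X_\xi$ contains $y$ but not $y'$. Let $G$ be the group $2^\theta$. Identify $y\in Y$ with the characteristic function of $\{\xi:y\in X_\xi\}$, so that $Y\subseteq G\setminus\{0\}$. Let $e(y)\in G$ be the characteristic function of $\{\xi:y\in R_\xi\}$.

Let $G_\rho$ be $G$ with the topology whose basic sets prescribe at most $\nu_\rho$ coordinates. We take for $Z$ the subspace $Y\cup\{0\}$ of the P-space $G_0$, and $z_0=0$. Put $\Omega_\rho=G_\rho\times G_\rho\times\St(C_\rho)$. By the $\Delta$-system lemma, the cellularity of $\Omega_\rho$ is at most $2^{\nu_\rho}$ (see \cite[Lemma VII.6.10]{Kun}). Hence every regular open subset of $\Omega_\rho$ depends on at most $2^{\nu_\rho}$ coordinates. The map which sends $y\in Y_{\rho,s}$ to $(y,e(y),s)$ maps $Y_\rho$ onto a dense subset of $\Omega_\rho$. Compose the homomorphism given by Lemma~\ref{retr} with $A\mapsto A\cap Y_\rho$ to obtain a surjection $r_\rho:\Pw(Y)\to\RO(\Omega_\rho)$.

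{\em The homomorphisms $\varphi_z$.} Call $A\subseteq Y$ {\em $\rho$-large} if $r_\rho(A)\supseteq V\times G\times\St(C_\rho)$ for some neighborhood $V$ of $0$ in $G_\rho$. Let $\F_0$ consist of the sets which are $\rho$-large for all $\rho$. Suppose that $F\in\F_0$, that $c_\rho$ is nonzero in $C_\rho$, and that $[p]$ is a cell of the family $(R_\xi)$ with $p$ countable. Then $r_\rho(F\cap\iota(c)\cap[p])$ contains a nonempty set of the form
$$V\times\{x\in G:p\subseteq x\}\times\{s:c_\rho\in s\}.$$
So \eqref{ind} holds. Let $\varphi:\Pw(Y)\to C$ be given by Lemma~\ref{rec}.

Note that $Y_\rho$ is the image under $\iota$ of the element with $1$ at $\rho$ and $0$ elsewhere. If $A$ is $\rho$-large, then $A\cup(Y\setminus Y_\rho)\in\F_0$, and therefore $\varphi(A)_\rho=1$. In particular, $r_\rho(A)=1$ implies $\varphi(A)_\rho=1$. So there is a homomorphism $\pi_\rho:\RO(\Omega_\rho)\to C_\rho$ with $\varphi(A)_\rho=\pi_\rho(r_\rho(A))$. For $z\in G$ define
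$$\varphi_z(A)_\rho=\pi_\rho(r_\rho(A)+z),$$
where $z$ translates the first factor of $\Omega_\rho$. Then $\varphi_0=\varphi$, so $\varphi_0^{-1}(1)$ is balanced. Condition (i) holds because $r_\rho(\iota(c))$ is invariant under these translations. Moreover,
\begin{equation}\label{conv}
\varphi_z(V\cap Y_\rho)_\rho=1\quad\text{for every neighborhood $V$ of $z$ in $G_\rho$}.
\end{equation}
As the topology of $G_\rho$ refines that of $G_0$, this gives (ii).

To check (iii), fix $A$, $z$ and $\rho$. For each $\sigma<\rho$ the set $r_\sigma(A)$ depends on at most $2^{\nu_\sigma}\leq\nu_\rho$ coordinates, and $|\rho|\leq\nu_0$. So $z$ has a neighborhood $V$ in $G_\rho$ such that $\varphi_y(A)_\sigma=\varphi_z(A)_\sigma$ for all $y\in V$ and $\sigma<\rho$. By \eqref{tri}, $(\delta\varphi_y(A))_\rho=(\delta\varphi_z(A))_\rho$ for $y\in V$. Hence the sets $\Delta A$ and $\iota(\delta\varphi_z(A))$ agree on $V\cap Y_\rho$. By \eqref{conv} and (i), $\varphi_z(\Delta A)_\rho=(\delta\varphi_z(A))_\rho$. Lemma~\ref{scheme} completes the proof.
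\end{proof}

The increasing cardinals $\nu_\rho$ were available because the layers of a scattered frame are well-ordered. For a general frame we replace the spaces $G_\rho$ by a single extremally disconnected P-space.

Let $\kappa$ be measurable and let $\U$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. We give $T=\kappa^{<\w}$ the familiar tree topology (cf.\ \cite{DGS}): a set $O$ is open if $\{\alpha:t^\frown\alpha\in O\}\in\U$ for every $t\in O$. The cone of all extensions of a node is clopen, so $T$ is Hausdorff. Intersections of fewer than $\kappa$ open sets are open. Also, $T$ is extremally disconnected. Indeed, let $O$ be open and $\{\alpha:t^\frown\alpha\in\overline O\}\notin\U$. Then $\{t\}\cup(T\setminus\overline O)$ is an open set missing $O$, and so $t\notin\overline O$.

\begin{lemma}\label{ed}
For every measurable cardinal $\kappa$ there is a nonempty zero-dimensional extremally disconnected space $E$ with at most $2^\kappa$ clopen sets, in which intersections of fewer than $\kappa$ open sets are open and every nonempty open set has at least $2^\kappa$ points.
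\end{lemma}

\begin{proof}
The clopen algebra of $T$ is complete and has size at most $2^\kappa$. Let $E$ be the subspace of its Stone space which consists of the ultrafilters closed under intersections of size less than $\kappa$. The points of $T$ give such ultrafilters, so $E$ is dense. Hence $E$ is extremally disconnected, and its clopen sets are traces of clopen subsets of the Stone space. The statement about intersections follows from the definition of $E$.

Let $K_0\subseteq T$ be clopen, $t\in K_0$ and $A=\{\alpha:t^\frown\alpha\in K_0\}$. Each $\kappa$-complete ultrafilter $\V$ on $\kappa$ with $A\in\V$ defines the point $\{K:\{\alpha:t^\frown\alpha\in K\}\in\V\}$ of $E$, which contains $K_0$. For $A'\subseteq\kappa$, the closure of the union of the cones above the nodes $t^\frown\alpha$, $\alpha\in A'$, is clopen and contains $t^\frown\alpha$ exactly when $\alpha\in A'$. So distinct ultrafilters $\V$ give distinct points. Since $2^{<\kappa}=\kappa$, there are $2^\kappa$ subsets of $A$ of size $\kappa$ with pairwise intersections of size less than $\kappa$. Placing a copy of $\U$ on each of them, we get $2^\kappa$ distinct ultrafilters $\V$.
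\end{proof}

\begin{proposition}\label{meas}
If $H$ is a nontrivial frame and $\kappa>|H|$ is measurable, then $\Filt(H)$ is representable.
\end{proposition}

\begin{proof}
By Funayama's theorem \cite{Fu}, $H$ embeds in a complete Boolean algebra $C$ with preservation of finite meets and arbitrary joins. One can take $C=\prod_{a\in H}C_a$, where $C_a=\{x\to a:x\in H\}$, with the embedding $h\mapsto((h\to a)\to a)_{a\in H}$ (see \cite{PP}). Thus $|C|<\kappa$. Put $\delta=\Box$.

Let $E$ be as in Lemma~\ref{ed}, and let $B$ be the Boolean algebra of all locally constant functions $E\to C$. Then $|B|\leq\mu$, where $\mu=2^\kappa$. We check that $B$ is complete. Given functions $f_i\in B$, let $K_c$ be the closure of $\bigcup_if_i^{-1}(c)$. There are fewer than $\kappa$ sets $K_c$ and they are clopen, so $f(z)=\bigvee\{c:z\in K_c\}$ is a locally constant upper bound of the $f_i$. If $f'\in B$ is another upper bound, then the closed set $\{z:f'(z)\geq c\}$ contains $K_c$ for each $c$, and so $f'\geq f$.

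Fix $z_0\in E$. Each nonzero $b\in B$ is nonzero at $\mu$ or more points. By a recursion of length $\mu$, choose pairwise disjoint sets $Y_b\subseteq E\setminus\{z_0\}$ of size $\mu$, for $0\neq b\in B$, such that $b$ does not vanish on $Y_b$. Let $Y=\bigcup_bY_b$, and let $Z$ be the subspace $Y\cup\{z_0\}$ of $E$. For $y\in Y_b$ pick an ultrafilter $s_y$ of $C$ containing $b(y)$. Then
$$\iota'(f)=\{y\in Y:f(y)\in s_y\}$$
defines a homomorphism $\iota':B\to\Pw(Y)$ with $Y_b\subseteq\iota'(b)$. By Theorem~\ref{ek}, there are sets $R_\xi\subseteq Y$, $\xi<2^\mu$, such that $[p]$ meets every $Y_b$ whenever $p$ is countable. Apply Lemma~\ref{rec} to $B$, $\iota'$ and $\F_0=\{Y\}$. We get $\psi:\Pw(Y)\to B$ such that $\psi\circ\iota'$ is the identity and $\psi^{-1}(1)$ is balanced.

Let $\iota$ be the restriction of $\iota'$ to the constant functions, and put $\varphi_z(A)=\psi(A)(z)$. Condition (i) of Lemma~\ref{scheme} is clear. If $K\subseteq E$ is clopen and $1_K\in B$ is its characteristic function, then $K\cap Y=\iota'(1_K)$, which gives (ii). For $A\subseteq Y$ we have $\Box\circ\psi(A)\in B$ and $\Delta A=\iota'(\Box\circ\psi(A))$, which gives (iii). Finally, $\varphi_{z_0}(A)=1$ if and only if $\psi(A\cup(Y\setminus K))=1$ for some clopen neighborhood $K$ of $z_0$. So $\varphi_{z_0}^{-1}(1)$ is generated by $\psi^{-1}(1)$ and the traces of the neighborhoods of $z_0$. It is balanced by Remark~\ref{add}, and Lemma~\ref{scheme} applies.
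\end{proof}

Propositions~\ref{scat} and~\ref{meas}, together with Mooney's space \cite{M} for the one-element frame, give our main result.

\begin{theorem}\label{main}
Let $H$ be a frame which is scattered or is smaller than some measurable cardinal. Then there is a Hausdorff space $X$ such that both $\OF(X)$ and the poset of H-closed extensions of $X$ are isomorphic to $\Filt(H)$.
\end{theorem}

A finite lattice is the lattice of filters of its dual, and the same holds for a reversed successor ordinal. So we obtain, in ZFC, the answers to Questions~\ref{q1} and~\ref{q2}.

\begin{corollary}
A finite lattice is representable if and only if it is distributive. The chain $(\alpha+1,\geq)$ is representable for every ordinal $\alpha$.
\end{corollary}

Every interval of $\OF(X)$ is an interval of $\Filt(\Op(X))$. Hence Theorem~\ref{main} also describes the intervals of these posets.

\begin{corollary}
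Assume that there is a proper class of measurable cardinals. Then a lattice is isomorphic to an interval of some poset $\OF(X)$ if and only if it is isomorphic to an interval of $\Filt(H)$ for some frame $H$.
\end{corollary}

For the converse results we use the following observation.

\begin{remark}\label{least}
Let $L=\OF(X)$ be a lattice, let $\F$ be its least element, and put $H_X=\Op(X)/\F$. By Lemma~\ref{germ}(2), $L+1\cong\Filt(H_X)$. The compact elements of $L$ correspond to the principal filters of the nonzero elements of $H_X$. The top of $L$ contains all these filters, so it corresponds to $H_X\setminus\{0\}$.
\end{remark}

\begin{theorem}\label{base}
For a frame $H$ with a countable base the following are equivalent:
\begin{enumerate}
\item $\Filt(H)$ is representable;
\item $H$ is scattered or there is a measurable cardinal.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1). Since $|H|\leq\mathfrak c$, this follows from Theorem~\ref{main}.

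(1)$\Rightarrow$(2). Let $\Filt(H)\cong\OF(X)$. Comparing compact elements, we see that $H\cong H_X\setminus\{0\}$. So $H$ is isomorphic to an interval of $H_X$, and we can use Proposition~\ref{obst}.
\end{proof}

By Remark~\ref{least}, each representable lattice comes from a quotient of a frame by a filter. We do not know whether all such quotients occur, or how many measurable cardinals are needed for large frames.

\begin{problem}
Is $\Filt(\Pw(\w)/\mathrm{fin})$ representable? Does a single measurable cardinal make $\Filt(H)$ representable for every frame $H$?
\end{problem}

\section{Countable and well-ordered lattices of free open filters}\label{s5}

The top element of $\Filt(H)$ is compact. To reach lattices such as $\w+1$ we need two more constructions. As before, $\U$ is a nonprincipal $\kappa$-complete ultrafilter on a measurable cardinal $\kappa$.

\begin{lemma}\label{omega}
If there is a measurable cardinal, then $\w+1$ is representable.
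\end{lemma}

\begin{proof}
Let $Y$ be the space $T$ without its root. Call a nonempty subtree of $T$ {\em large} if each of its nodes has $\U$-many immediate successors in it. Large subtrees are clopen, and their traces on $Y$ form a base of a free regular open filter $\F$. Let $\U_n$ be the $n$-th Fubini power of $\U$. A subset of $\kappa^n$ belongs to $\U_n$ if and only if it contains the $n$-th level of a large subtree. Countable intersections of large subtrees are large. So the homomorphism
$$\varphi(A)=\{n\geq1:A\cap\kappa^n\in\U_n\}$$
takes the value $\w\setminus\{0\}$ exactly on $\F$. It maps $\Op(Y)$ onto the chain of final segments of $\w\setminus\{0\}$. Hence $\Op(Y)/\F\cong(\w+1,\geq)$. The proper filters of this chain have order type $\w+1$. Apply Lemma~\ref{germ}(2) and Theorem~\ref{bsz}(2).
\end{proof}

The recursion in the next proof is an analogue of the construction of remote points under CH by Fine and Gillman \cite{FG}. It is also the usual construction of a generic filter over an ultrapower.

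\begin{proposition}\label{gch}
Let $\kappa$ be a measurable cardinal with $2^\kappa=\kappa^+$. Let $S$ be a nonempty topological space, not necessarily Hausdorff, with $|S|<\kappa$. Then there is a Hausdorff space $X$ such that $\OF(X)$ is isomorphic to the poset of proper filters of $\Op(S)$.
\end{proposition}

\begin{proof}
Let $Y=\kappa\times{}^\kappa2$. Give it the topology with the base of all sets $\{\alpha\}\times[t]$, where $t\in{}^{<\kappa}2$ and $[t]=\{x:t\subseteq x\}$. This base has size $\kappa$, so we can list the open sets as $\{O_\xi:\xi<\kappa^+\}$.

For $f,g:\kappa\to{}^{<\kappa}2$ write $f\leq g$ if $f(\alpha)\subseteq g(\alpha)$ for all sufficiently large $\alpha$. Every increasing sequence $(f_\eta)_{\eta<\lambda}$ with $\lambda\leq\kappa$ has an upper bound. Indeed, let $\gamma_\alpha$ be the largest $\gamma\leq\min\{\alpha,\lambda\}$ such that $(f_\eta(\alpha))_{\eta<\gamma}$ is a chain, and put $g(\alpha)=\bigcup_{\eta<\gamma_\alpha}f_\eta(\alpha)$. By the regularity of $\kappa$, for each $\eta<\lambda$ we have $\gamma_\alpha>\eta$ for all sufficiently large $\alpha$.

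Hence we can build an increasing sequence $(f_\xi)_{\xi<\kappa^+}$ such that each set $\{\alpha\}\times[f_\xi(\alpha)]$ is contained in $O_\xi$ or is disjoint from it. The clopen sets
$$\bigcup_{\alpha\in A}\{\alpha\}\times[f_\xi(\alpha)],\qquad A\in\U,\ \xi<\kappa^+,$$
form a base of a free $\kappa$-complete filter $\F$ which decides every open set.

As $Y$ has a base of $\kappa$ sets, each of size at least $\kappa$, there is a map $\pi:Y\to S$ all of whose fibers are dense. Let $Y'$ be $Y$ with the topology refined by the sets $\pi^{-1}[V]$, $V\in\Op(S)$. Then $\F$ is a free regular open filter on $Y'$. Every member of $\F$ is mapped by $\pi$ onto $S$, so $V\mapsto q(\pi^{-1}[V])$ embeds $\Op(S)$ into $\Op(Y')/\F$. An open subset of $Y'$ has the form $\bigcup_{V\in\Op(S)}(P_V\cap\pi^{-1}[V])$ with $P_V\in\Op(Y)$. Since $|\Op(S)|<\kappa$, it has the same germ as $\pi^{-1}[\bigcup\{V:P_V\in\F\}]$. Thus $\Op(Y')/\F\cong\Op(S)$. Apply Lemma~\ref{germ}(2) and Theorem~\ref{bsz}(2).
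\end{proof}

We can now give the classification. Under GCH, items (1) and (3) cover all cases.

\begin{theorem}\label{class}
Let $L$ be a complete lattice with countably many compact elements.
\begin{enumerate}
\item Suppose that there is no measurable cardinal. Then $L$ is representable if and only if $L\cong\Filt(H)$ for a countable scattered frame $H$.
\item Suppose that there is a measurable cardinal and the top of $L$ is compact. Then $L$ is representable if and only if $L\cong\Filt(H)$ for a countable frame $H$.
\item Suppose that there is a measurable cardinal $\kappa$ with $2^\kappa=\kappa^+$. Then $L$ is representable if and only if $L+1\cong\Filt(H)$ for a countable frame $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
($\Rightarrow$) Let $L=\OF(X)$. By Remark~\ref{least}, $H_X$ is countable, and by Lemma~\ref{germ}(4) it is a frame. This settles (3). If the top of $L$ is compact, then $H_X\setminus\{0\}=[b,1]$ for some $b$, and $L\cong\Filt([b,1])$. This settles (2). If there is no measurable cardinal, then $H_X$ is scattered by Proposition~\ref{obst}. So $[0,b]$ is Boolean for some $b>0$. Since $H_X\setminus\{0\}$ is a filter, $b$ is an atom which lies below every nonzero element. Again $L\cong\Filt([b,1])$, and the frame $[b,1]$ is scattered.

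($\Leftarrow$) For (1) and (2) use Theorem~\ref{main}. For (3) consider the embedding of $H$ into $\prod_{a\in H}C_a$ from the proof of Proposition~\ref{meas}. Each $C_a$ is a countable complete Boolean algebra, so it is finite. Hence the product is the power set of a countable set, and $H$ is isomorphic to a topology on that set. Apply Proposition~\ref{gch}.
\end{proof}

For chains the classification takes a simple form. Call an element $x$ of a complete chain a {\em left limit} if $0\neq x=\sup\{y:y<x\}$. Define {\em right limits} dually.

\begin{corollary}
Let $L$ be a countable complete chain. Then $L+1$ is representable if and only if no element of $L$ is both a left and a right limit, and either $L$ has no left limits or there is a measurable cardinal. These conditions are also necessary for $L$ to be representable, and under GCH they are sufficient.
\end{corollary}

\begin{proof}
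No nondegenerate interval of $L$ is densely ordered, so the lattice $L+1$ is algebraic. Thus $L+1\cong\Filt(H)$, where $H$ is the chain of compact elements of $L+1$ with the reversed order. A proper filter of $H$ is a left limit in $L$ exactly when it has no least element. It is a right limit exactly when its complement has no greatest element. So $H$ is complete if and only if $L$ has no two-sided limits. A complete chain is a scattered frame if and only if it is well-ordered, and $H$ is well-ordered if and only if $L$ has no left limits. Now apply Theorem~\ref{class}. The necessity for $L$ follows from Remark~\ref{least}, Lemma~\ref{germ}(4) and Proposition~\ref{obst}.
\end{proof}

The next theorem answers Question~\ref{q3}.

\begin{theorem}\label{ord}
The following are equivalent:
\begin{enumerate}
\item there is a measurable cardinal;
\item $\w+1$ is representable;
\item some infinite ordinal is representable;
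\item $\Filt(\Op(\mathbb R))$ is representable.
\end{enumerate}
Moreover, if $\kappa$ is measurable and $\w\leq\alpha<\kappa$, then $\alpha+2$ is representable. If also $2^\kappa=\kappa^+$, then so is $\alpha+1$.
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Lemma~\ref{omega}, and (2)$\Rightarrow$(3) is obvious. Theorem~\ref{base} gives (1)$\Leftrightarrow$(4).

(3)$\Rightarrow$(1). Let $\OF(X)$ be isomorphic to an infinite ordinal $\beta$. Since $\OF(X)$ is complete, $\beta\geq\w+1$. By Remark~\ref{least}, $H_X$ is isomorphic to the set of non-limit ordinals $\leq\beta$ with the reversed order. The ordinals $0,1,2,\dots$ and $\w+1$ form an interval of $H_X$ isomorphic to the non-scattered frame $(\w+1,\geq)$. Apply Proposition~\ref{obst}.

For the last assertions let $H$ be the topology on $\alpha$ which consists of the final segments. Its proper filters have order type $\alpha+1$, and $\Filt(H)\cong\alpha+2$. Use Theorem~\ref{main} and Proposition~\ref{gch}.
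\end{proof}

\begin{problem}
Can the assumption $2^\kappa=\kappa^+$ be removed from Theorem~\ref{class}(3)?
\end{problem}

\section{An ultrafilter of height greater than $\w$}\label{s6}

For $W\subseteq\w$ put $\langle W\rangle=\{x\in\beta\w:W\in x\}$. Let $X^{(\xi)}$ denote the $\xi$-th Cantor--Bendixson level of a space $X$. According to \cite[Definition 4.3]{BSZ}, an ultrafilter $\F$ on $\w$ has {\em height greater than $\w$} if there is a scattered space $X\subseteq\beta\w$ with the following properties:
\begin{itemize}
\item $X^{(\w)}=\{\F\}$, and for each $n\in\w$ the neighborhoods of $\F$ trace an ultrafilter $\F_n$ on $X^{(n)}$;
\item if $0<\gamma\leq\w$ and sets $F_n\in\F_n$, $n<\gamma$, have open union in $X$, then some $W\in\F$ satisfies $\langle W\rangle\cap X^{(n)}\subseteq F_n$ for all $n<\gamma$.
\end{itemize}
By \cite[Theorem 4.11]{BSZ}, height greater than $\w+1$ requires a measurable cardinal, so the next theorem cannot be improved in ZFC. Its proof uses $\w_1$ independent partitions of $\w$ and the countable chain condition, in the spirit of Shelah's ultrafilters with prescribed lower cofinality \cite[Chapter VI]{Sh}.

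\begin{theorem}
There is an ultrafilter on $\w$ of height greater than $\w$.
\end{theorem}

\begin{proof}
The Tychonoff products $\Omega_n=\w\times(\w\setminus n)^{\w_1}$ form a decreasing sequence of separable spaces. For $\beta<\w_1$ and $k\in\w$ put $K_{\beta,k}=\{(i,t)\in\Omega_0:t(\beta)=k\}$. Let $X_0=\w$, fix $j_0:X_0\to\Omega_0$ with dense range, and put $M_{\beta,k}=j_0^{-1}[K_{\beta,k}]$.

{\em The levels.} We construct countable discrete sets $X_n\subseteq\beta\w$ and maps $j_n:X_n\to\Omega_n$ with dense range such that
\begin{equation}\label{lev}
M_{\beta,k}\in x\iff j_n(x)\in K_{\beta,k}\qquad\text{for }x\in X_n.
\end{equation}
Given $X_n$ and $j_n$, take $r_n:\Pw(X_n)\to\RO(\Omega_n)$ from Lemma~\ref{retr} and put $h_n(W)=r_n(\langle W\rangle\cap X_n)$. Since $X_n$ is countable and discrete, each of its subsets has the form $\langle W\rangle\cap X_n$. So $h_n:\Pw(\w)\to\RO(\Omega_n)$ is a surjective homomorphism, and $h_n(M_{\beta,k})=K_{\beta,k}\cap\Omega_n$.

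Let $\{(l_i,t_i):i\in\w\}$ be dense in $\Omega_{n+1}$. Choose an ultrafilter of $\RO(\Omega_n)$ containing all clopen neighborhoods of $(i,t_i)$, and let $x_i\in\beta\w$ be its preimage under $h_n$. Any preimage of $\{i\}\times(\w\setminus n)^{\w_1}$ belongs to $x_i$ and to no other $x_{i'}$. So the points $x_i$ are distinct and form a discrete set $X_{n+1}$. With $j_{n+1}(x_i)=(l_i,t_i)$, condition \eqref{lev} holds at $n+1$. By the construction,
\begin{equation}\label{high}
\langle W\rangle\cap X_{n+1}\neq\emptyset\ \Longrightarrow\ h_n(W)\neq\emptyset\ \Longrightarrow\ \langle W\rangle\cap X_n\text{ is infinite}.
\end{equation}
In particular, $X_{n+1}$ lies in the closed set $\overline{X_n}\setminus X_n$.

{\em The ultrafilter.} As in \cite{BSZ}, call $W$ {\em high} if $\langle W\rangle$ meets every $X_n$. By \eqref{high}, this is equivalent to $h_n(W)\neq\emptyset$ for all $n$, and the sets which are not high form a proper ideal. For $\beta<\w_1$ let $\mathcal A_\beta$ be the algebra of those $W\subseteq\w$ for which every $h_n(W)$ depends only on the factor $\w$ and on the coordinates below $\beta$. Since the spaces $\Omega_n$ are ccc, $\Pw(\w)$ is the increasing union of the algebras $\mathcal A_\beta$.

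For a sequence $(W_k)_{k\in\w}$ of high members of $\mathcal A_\beta$ define its {\em $\beta$-diagonal} by $W=\bigcup_k(M_{\beta,k}\cap W_k)$. The clopen sets $K_{\beta,k}\cap\Omega_n$, $k\geq n$, partition $\Omega_n$. Therefore
$$h_n(W)=\bigcup_{k\geq n}\big(K_{\beta,k}\cap h_n(W_k)\big),$$
and so $W\in\mathcal A_{\beta+1}$. The nonempty set $h_n(W_n)$ does not depend on the coordinate $\beta$, so it meets $K_{\beta,n}$. Hence $W$ is high.

We choose an increasing sequence of ultrafilters $\V_\beta$ of $\mathcal A_\beta$ which consist of high sets. Given $\V_\beta$, the $\beta$-diagonals of sequences from $\V_\beta$ are high, are closed under finite intersections, and include all members of $\V_\beta$. By the prime ideal theorem they lie in an ultrafilter $\V_{\beta+1}$ of $\mathcal A_{\beta+1}$ consisting of high sets. At stage $0$ and at limit stages we extend $\{\w\}\cup\bigcup_{\alpha<\beta}\V_\alpha$ in the same way. Then $\F=\bigcup_\beta\V_\beta$ is an ultrafilter on $\w$ which lies in every $\overline{X_n}$.

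The space $X=\{\F\}\cup\bigcup_nX_n$ is scattered, with $X^{(n)}=X_n$ and $X^{(\w)}=\{\F\}$. Every subset of $X_n$ is the trace of a clopen set, so the neighborhoods of $\F$ trace an ultrafilter $\F_n$ on $X_n$. Let $F_n\in\F_n$, $n\in\w$, be arbitrary. Choose a decreasing sequence of sets $W_n\in\F$ with $\langle W_n\rangle\cap X_n\subseteq F_n$. It lies in some $\V_\beta$, and its $\beta$-diagonal $W$ belongs to $\F$. Let $x\in\langle W\rangle\cap X_n$. By \eqref{lev}, $M_{\beta,k}\in x$ for some $k\geq n$. Since $W\cap M_{\beta,k}\subseteq W_k\subseteq W_n$, we get $W_n\in x$, and so $x\in F_n$.
\end{proof}

\end{document}
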